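\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[textwidth=15cm,textheight=22.7cm,centering]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lip}{Lip}

\title[Shadowing and Uniform Structural Stability]{Shadowing Does Not Imply Uniform Structural Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjugacies in the Grobman--Hartman theorems for hyperbolic, generalized hyperbolic and pseudo-hyperbolic operators are uniform homeomorphisms. We show that no such theorem holds for operators with the shadowing property. It fails on an open set of operators on $\ell^1\oplus\ell^2$, and there is a cubic polynomial automorphism whose derivative at a fixed point has the shadowing property but which cannot be linearized near that point by a uniform homeomorphism. We characterize, on every Banach space, the operators with the shadowing property whose semiconjugacies can be chosen uniformly continuous. We also construct a real-analytic generalized hyperbolic diffeomorphism of~$\ell^1$ which is not uniformly structurally stable. Thus, questions of Messaoudi, Tofanin Neto, Saavedra and Tsokanos and of Tikhomirov have negative answers in the uniform category. On superreflexive spaces, by contrast, uniformly continuous semiconjugacies exist in both settings.
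\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A hyperbolic invertible operator~$T$ on a Banach space is conjugate to all of its small bounded Lipschitz perturbations~\cite{Pu}. Bernardes and Messaoudi~\cite{BM} extended this theorem to generalized hyperbolic operators, and Messaoudi, Tofanin Neto, Saavedra and Tsokanos~\cite{MTS} extended it to pseudo-hyperbolic ones. In each case the conjugacy and its inverse are uniformly continuous. For hyperbolic and generalized hyperbolic fixed points, the resulting local linearization is even H\"older continuous in both directions~\cite{BR,BM}.

All these operators have the shadowing property, and it is asked in~\cite[Question~1.1]{MTS} whether shadowing alone implies strong structural stability. The answer is yes if the unimodular eigenspaces are complemented~\cite[Theorem~3.5]{MTS}, but this need not be the case~\cite{MTS,P}. Dragi\v cevi\'c and Pituk~\cite{DP2} obtained one half of a conjugacy without any complementability. They showed that shadowing is equivalent to the existence of an exponentially decaying Green family of continuous homogeneous maps, and used this family to construct a continuous semiconjugacy.

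The nonlinear theory has reached a similar point. Tikhomirov~\cite{T1} introduced generalized hyperbolic diffeomorphisms of Banach spaces as a counterpart of Axiom~A with strong transversality. In~\cite{T2}, he constructed continuous semiconjugacies for these maps and asked whether they are always structurally stable. For an infinite product of Morse--Smale maps, he obtained a conjugacy, which is again a uniform homeomorphism.

We prove that both questions have negative answers if the conjugacy is required to be a uniform homeomorphism, as it is in the results just quoted. For linear operators, the obstruction is described by the set $\sigma_u(T)$ of those $\lambda\in\mathbb C$ for which $\lambda I-T$ has no homogeneous right inverse that is uniformly continuous on the unit ball. This set lies between the surjective spectrum and the right spectrum. For an operator with the shadowing property, we show that
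\begin{equation*}
\begin{aligned}
\text{uniform structural stability}\,&\Longrightarrow\,\text{uniform topological stability}\\
&\Longleftrightarrow\,\text{$\sigma_u(T)$ misses the unit circle}.
\end{aligned}
\end{equation*}
The last condition depends on the nonlinear geometry of the underlying space. It always holds on superreflexive spaces, whereas on $\ell^1\oplus\ell^2$ it forces pseudo-hyperbolicity.

Our main results are the following.
\vskip5pt
\begin{itemize}
\item The existence of uniformly continuous semiconjugacies is characterized both spectrally and in terms of the Green family.
\vskip3pt
\item The uniformly structurally stable operators on $\ell^1\oplus\ell^2$ are determined. An open set of operators with the shadowing property contains none of them.
\vskip3pt
\item The H\"older Grobman--Hartman theorem fails under shadowing, even for polynomial maps and even if the linearization need not be close to the identity.
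\vskip3pt
\item Generalized hyperbolic diffeomorphisms are uniformly topologically stable on superreflexive spaces, but need not be so on~$\ell^1$.
\end{itemize}
\vskip5pt

We do not decide the two questions for conjugacies that are merely continuous. Our examples do show that such conjugacies cannot, in general, be found by a fixed point argument in a space of uniformly continuous maps, which is the method of~\cite{BM,MTS,Pu}.

Section~\ref{notation} fixes the terminology. The theorems are stated in Section~\ref{mainres} and proved in Section~\ref{proofs}.

\section{Notation and definitions}\label{notation}

Banach spaces are nontrivial and complex, except that real spaces are also allowed in the statements about generalized hyperbolic diffeomorphisms. We write $B_X$ for the closed unit ball of~$X$, $L(X)$ for the bounded linear operators on~$X$, $GL(X)$ for the invertible ones, and $\mathbb T$ for the unit circle. For $f\colon X\to X$, we put $\|f\|_\infty:=\sup_{x\in X}\|f(x)\|$ and denote the Lipschitz constant by $\Lip(f)$. A \emph{uniform homeomorphism} is a uniformly continuous bijection with a uniformly continuous inverse. A \emph{uniform embedding} is a uniform homeomorphism onto a subset.

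Let $H(X)$ be the Banach space of continuous complex-homogeneous maps $F\colon X\to X$, with the norm $\|F\|:=\sup_{x\in B_X}\|F(x)\|$. Set
\begin{equation*}
U(X):=\{F\in H(X):F\text{ is uniformly continuous on }B_X\}.
\end{equation*}
This is a closed subspace of $H(X)$ containing $L(X)$. Its elements are uniformly continuous on all bounded sets, so $U(X)$ is closed under composition, and $\|F\circ G\|\le\|F\|\|G\|$. For $T\in L(X)$, define
\begin{align*}
\sigma_s(T)&:=\{\lambda\in\mathbb C:\lambda I-T\text{ is not surjective}\},\\
\sigma_u(T)&:=\{\lambda\in\mathbb C:\lambda I-T\text{ has no right inverse in }U(X)\},\\
\sigma_r(T)&:=\{\lambda\in\mathbb C:\lambda I-T\text{ has no right inverse in }L(X)\}.
\end{align*}
Then $\sigma_s(T)\subset\sigma_u(T)\subset\sigma_r(T)$.

\begin{definition}
An operator $T\in GL(X)$ has the \emph{shadowing property} if to each $\epsilon>0$ there corresponds $\delta>0$ such that $\sup_{n\in\mathbb Z}\|x_{n+1}-Tx_n\|\le\delta$ implies $\sup_{n\in\mathbb Z}\|x_n-T^nv\|\le\epsilon$ for some $v\in X$.
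\end{definition}

\begin{definition}
Let $T\in GL(X)$. Suppose that $C\in H(X)$ and $D,\gamma>0$ satisfy
\begin{equation}\label{gph}
\|T^nC\|\le De^{-\gamma n},\qquad\|T^{-n}(I-C)\|\le De^{-\gamma n},\qquad n\ge0.
\end{equation}
Then $T$ is called \emph{generalized pseudo-hyperbolic}~\cite{DP2}. It is called \emph{pseudo-hyperbolic}~\cite{MTS} if $C$ can be taken in $L(X)$.
\end{definition}

We shall use two known results about an operator $T\in GL(X)$.
\begin{itemize}
\item[(F1)] The shadowing property, the condition $\sigma_s(T)\cap\mathbb T=\varnothing$, and generalized pseudo-hyperbolicity are equivalent; see \cite[Theorem~2.2]{DP} and \cite[Theorem~3.2]{DP2}.
\item[(F2)] $T$ is pseudo-hyperbolic if and only if $\sigma_r(T)\cap\mathbb T=\varnothing$. Such an operator is uniformly structurally stable in the sense defined below, and every uniformly structurally stable operator has the shadowing property. See Proposition~3.7, Theorem~3.1 and the proof of the latter in~\cite{MTS}.
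\end{itemize}

\begin{definition}
A bi-Lipschitz homeomorphism $F$ of~$X$ is \emph{uniformly structurally stable} if to each $\epsilon>0$ there corresponds $\delta>0$ with the following property: if $g=F+f$ with $\|f\|_\infty\le\delta$ and $\Lip(f)\le\delta$, then
\begin{equation}\label{conj}
h\circ g=F\circ h\qquad\text{and}\qquad\|h-I\|_\infty\le\epsilon
\end{equation}
for some uniform homeomorphism $h$ of~$X$.

We call $F$ \emph{uniformly topologically stable} if to each $\epsilon>0$ there corresponds $\delta>0$ such that, for every uniform homeomorphism $g$ of~$X$ with $\|F-g\|_\infty\le\delta$, some uniformly continuous map $h\colon X\to X$ satisfies~\eqref{conj}.
\end{definition}

\begin{definition}
Let $F\colon X\to X$ be continuous with $F(0)=0$. We say that $F$ is \emph{locally uniformly conjugate} to $T\in GL(X)$ if there is a uniform homeomorphism $h$ from an open neighborhood of~$0$ onto an open subset of~$X$ such that $h\circ F=T\circ h$ near~$0$.
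\end{definition}

Let $\mathcal D(X)$ be the class of $C^1$-diffeomorphisms $F$ of~$X$ for which $DF$ and $D(F^{-1})$ are bounded and $DF$ is uniformly continuous. We write $DF^n$ for the derivative of $F^n$, $n\in\mathbb Z$. The next definition is due to Tikhomirov~\cite{T1,T2}.

\begin{definition}\label{ghdef}
A map $F\in\mathcal D(X)$ is \emph{generalized hyperbolic} if there are $D>0$, $\theta\in(0,1)$ and splittings $X=E^s_x\oplus E^u_x$, $x\in X$, whose projections have norm at most~$D$, such that
\begin{equation*}
DF(x)E^s_x\subset E^s_{F(x)},\qquad DF^{-1}(x)E^u_x\subset E^u_{F^{-1}(x)},
\end{equation*}
and
\begin{equation*}
\bigl\|DF^n(x)|_{E^s_x}\bigr\|\le D\theta^n,\qquad\bigl\|DF^{-n}(x)|_{E^u_x}\bigr\|\le D\theta^n,\qquad n\ge1.
\end{equation*}
The splitting may depend discontinuously on~$x$.
\end{definition}

\section{Main results}\label{mainres}

Our first theorem determines when the semiconjugacy of~\cite{DP2} can be made uniformly continuous.

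\begin{theorem}\label{thm1}
For an operator $T\in GL(X)$ with the shadowing property, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $\sigma_u(T)\cap\mathbb T=\varnothing$.
\item[\rm(ii)] The estimates~\eqref{gph} hold for some $C\in U(X)$ and $D,\gamma>0$.
\item[\rm(iii)] $T$ is uniformly topologically stable.
\item[\rm(iv)] To each $\epsilon>0$ there corresponds $\delta>0$ such that, whenever $\|f\|_\infty\le\delta$ and $\Lip(f)\le\delta$, there is a uniformly continuous map $h$ with $h\circ T=(T+f)\circ h$ and $\|h-I\|_\infty\le\epsilon$.
\end{enumerate}
If these conditions fail, then there is a bounded Lipschitz map $f$ such that, for every $t\in(0,1]$, neither of the equations
\begin{equation}\label{twoeq}
h\circ(T+tf)=T\circ h,\qquad h\circ T=(T+tf)\circ h
\end{equation}
has a uniformly continuous solution with $\|h-I\|_\infty<\infty$. In particular, $T$ is then not uniformly structurally stable.
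\end{theorem}

On $\ell^1\oplus\ell^2$, this leads to a complete description of uniform structural stability. We write an operator~$T$ on this space as a matrix $(T_{ij})_{i,j=1,2}$, where $T_{ij}\colon\ell^j\to\ell^i$.

\begin{theorem}\label{thm2}
For $T\in GL(\ell^1\oplus\ell^2)$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $T$ is uniformly structurally stable.
\item[\rm(ii)] $\sigma_u(T)\cap\mathbb T=\varnothing$.
\item[\rm(iii)] $T$ has the shadowing property, and the range of $\lambda I-T_{22}$ has finite codimension in~$\ell^2$ for each $\lambda\in\mathbb T$.
\item[\rm(iv)] $T$ is pseudo-hyperbolic.
\end{enumerate}
There is a nonempty open subset of $GL(\ell^1\oplus\ell^2)$ whose elements have the shadowing property and satisfy none of these conditions.
\end{theorem}

In the next theorem, no closeness of the conjugacy to the identity is required.

\begin{theorem}\label{thm3}
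There is an operator $T\in GL(\ell^1\oplus c_0)$ with the shadowing property for which the following statements hold.
\begin{enumerate}
\item[\rm(i)] Some polynomial automorphism $F$ of degree three, with $F(0)=0$ and $DF(0)=T$, is not locally uniformly conjugate to~$T$.
\item[\rm(ii)] $T$ is a norm limit of invertible operators which are not locally uniformly conjugate to~$T$.
\item[\rm(iii)] For every $\delta>0$ there is a map $f$ with $\|f\|_\infty\le\delta$ and $\Lip(f)\le\delta$ such that no uniform homeomorphism conjugates $T+f$ to~$T$.
\end{enumerate}
\end{theorem}

\begin{remark}
Bernardes and Messaoudi~\cite{BM} proved that a $C^1$-diffeomorphism can be linearized near a fixed point by a homeomorphism which is H\"older continuous together with its inverse, provided that the derivative at this point is a generalized hyperbolic operator. By Theorem~\ref{thm3}(i), this hypothesis cannot be replaced by shadowing, even at the cost of replacing the H\"older estimates by arbitrary moduli of continuity.
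\end{remark}

The preceding examples rely on the absence of bounded projections. For nonlinear maps, the same failure can occur in the presence of uniformly bounded projections.

\begin{theorem}\label{thm4}
Let $X$ be the real space~$\ell^1$. There are a real-analytic generalized hyperbolic map $F\in\mathcal D(X)$ and a unit vector $b\in X$ such that the maps $F_t:=F+tb$ have the following property. If $-\frac1{20}\le t<t'\le\frac1{20}$, then no uniformly continuous map $h$ satisfies
\begin{equation}\label{nosemi}
h\circ F_t=F_{t'}\circ h\qquad\text{and}\qquad\|h-I\|_\infty\le\tfrac18.
\end{equation}
In particular, $F$ is neither uniformly structurally stable nor uniformly topologically stable.
\end{theorem}

\begin{remark}
For small~$|t|$, Tikhomirov~\cite{T2} provides continuous semiconjugacies close to the identity from $F$ to $F_t$ and from $F_t$ to~$F$. Theorem~\ref{thm4} shows that continuity cannot be improved to uniform continuity in either direction.
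\end{remark}

We conclude with a positive result. Recall that a Banach space is \emph{superreflexive} if it has an equivalent uniformly convex norm.

\begin{theorem}\label{thm5}
Let $X$ be superreflexive.
\begin{enumerate}
\item[\rm(i)] Every $T\in GL(X)$ with the shadowing property satisfies the conditions of Theorem~\ref{thm1}. If the perturbation $g$ in the definition of uniform topological stability is bi-Lipschitz, then $h-I$ can be chosen H\"older continuous.
\item[\rm(ii)] Every generalized hyperbolic map $F\in\mathcal D(X)$ is uniformly topologically stable.
\end{enumerate}
Statement {\rm(i)} fails on some separable reflexive space.
\end{theorem}

\begin{remark}
Theorem~\ref{thm5} applies to the operators on $\ell^p$, $1<p<\infty$, $p\ne2$, of~\cite[Theorem~3.9]{MTS}, which have the shadowing property but are not pseudo-hyperbolic. Hence the conditions of Theorem~\ref{thm1} lie strictly between pseudo-hyperbolicity and shadowing. We do not know whether they imply uniform structural stability on every Banach space.
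\end{remark}

\section{Proof of the main results}\label{proofs}

We begin with three auxiliary results. The first one turns an approximate right inverse into an exact one.

\begin{proposition}\label{prop1}
Let $A\in L(X)$. Suppose that $s$ is a bounded uniformly continuous map from the unit sphere of~$X$ to~$X$ such that $\|As(y)-y\|\le\frac12$ whenever $\|y\|=1$. Then $A$ has a right inverse in $U(X)$.
\end{proposition}

\begin{proof}
Put $S(0):=0$ and
\begin{equation*}
S(y):=\frac{\|y\|}{2\pi}\int_0^{2\pi}e^{-i\tau}s\bigl(e^{i\tau}y/\|y\|\bigr)\,d\tau,\qquad y\ne0.
\end{equation*}
The map $S$ is complex-homogeneous, and $\|S(y)\|\le\|y\|\sup\|s\|$. It is uniformly continuous on each shell $\eta\le\|y\|\le1$ with $\eta>0$. Therefore, $S\in U(X)$. The map $E:=I-AS\in U(X)$ has norm at most~$\frac12$, so the series $R:=\sum_{k\ge0}S\circ E^k$ converges in $U(X)$. Since $A$ is linear,
\begin{equation*}
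AR=\sum_{k\ge0}(E^k-E^{k+1})=I.\qedhere
\end{equation*}
\end{proof}

The second result is the geometric obstruction behind Theorems~\ref{thm2} and~\ref{thm4}. It implies that a quotient map from $\ell^1$ onto~$\ell^2$ has no uniformly continuous right inverse on the unit ball. Obstructions of this kind go back to Kalton~\cite{K}, and we claim no novelty for this consequence. We need the following finite version. For $\xi\in\{-1,1\}^n$, let $\xi^i$ be obtained from $\xi$ by changing the sign of the $i$th entry, and let $\mathbb E$ denote the average over~$\xi$.

\begin{proposition}\label{prop2}
Let $Q$ be a bounded linear operator from $\ell^1$ to a Hilbert space, over the real or complex field. Let $e_1,\dots,e_n$ be orthonormal vectors in that space, and put $y(\xi):=n^{-1/2}\sum_i\xi_ie_i$. If $v\colon\{-1,1\}^n\to\ell^1$ satisfies
\begin{equation*}
\|v(\xi)\|\le M\qquad\text{and}\qquad\|v(\xi)-v(\xi^i)\|\le\omega\qquad\text{for all $\xi$ and $i$},
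\end{equation*}
then
\begin{equation*}
\bigl|\mathbb E\langle Qv(\xi),y(\xi)\rangle\bigr|\le\|Q\|\sqrt{M\omega}.
\end{equation*}
\end{proposition}

\begin{proof}
Expand $v(\xi)=\sum_jv_j(\xi)b_j$ in the unit vector basis $(b_j)$ of~$\ell^1$, and set
\begin{equation*}
q_{ji}:=\langle Qb_j,e_i\rangle,\qquad a_{ji}:=\mathbb E\bigl(\xi_iv_j(\xi)\bigr),\qquad m_j:=\mathbb E|v_j(\xi)|.
\end{equation*}
Then $\sum_i|q_{ji}|^2\le\|Q\|^2$, $|a_{ji}|\le m_j$ and $\sum_jm_j\le M$. Moreover, $2a_{ji}=\mathbb E\bigl(\xi_i(v_j(\xi)-v_j(\xi^i))\bigr)$, whence $\sum_j|a_{ji}|\le\omega$ for each~$i$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\sqrt n\,\bigl|\mathbb E\langle Qv(\xi),y(\xi)\rangle\bigr|
&=\Bigl|\sum_j\sum_iq_{ji}a_{ji}\Bigr|
\le\|Q\|\sum_j\Bigl(m_j\sum_i|a_{ji}|\Bigr)^{1/2}\\
&\le\|Q\|\Bigl(\sum_jm_j\Bigr)^{1/2}\Bigl(\sum_i\sum_j|a_{ji}|\Bigr)^{1/2}
\le\|Q\|\sqrt{Mn\omega}.\qedhere
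\end{align*}
\end{proof}

The third result is a variant of Pituk's construction in~\cite{P}.

\begin{proposition}\label{prop3}
Let $W$ be a Banach space and $A\in L(W)$. Suppose that, for some $K<\frac14$, every $w\in W$ has a preimage under~$A$ of norm at most $K\|w\|$. Then
\begin{equation*}
T_A(x,y):=(y,\,2y-x+Ay)
\end{equation*}
defines an invertible operator on $W\oplus W$ with the shadowing property.
\end{proposition}

\begin{proof}
The inverse is $(x,y)\mapsto(2x+Ax-y,x)$. Let $\lambda\in\mathbb T$ and $\alpha:=2-\lambda-\lambda^{-1}$, so that $|\alpha|\le4$. Given $w_0\in W$, choose successively $y_k$ with $Ay_k=w_k$ and $\|y_k\|\le K\|w_k\|$, and put $w_{k+1}:=-\alpha y_k$. Since $4K<1$, the series $\sum_ky_k$ converges, and $A+\alpha I$ maps its sum to~$w_0$. Thus, $A+\alpha I$ is surjective. The equation $(\lambda I-T_A)(x,y)=(a,b)$ amounts to
\begin{equation*}
x=\lambda^{-1}(a+y),\qquad(A+\alpha I)y=\lambda^{-1}a-b.
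\end{equation*}
Hence $\lambda\notin\sigma_s(T_A)$, and (F1) applies.
\end{proof}

Below, a \emph{quotient map} is a bounded linear operator which maps the open unit ball onto the open unit ball. Every separable Banach space is the image of $\ell^1$ under a quotient map.

\begin{proof}[Proof of Theorem~\ref{thm1}]
\textit{(i) $\Rightarrow$ (ii).}
Define an invertible linear operator $\mathbf T$ on the Banach space $U(X)$ by $\mathbf TF:=T\circ F$. If $\lambda\in\mathbb T$ and $R\in U(X)$ is a right inverse of $\lambda I-T$, then $(\lambda-\mathbf T)(R\circ F)=F$ for all $F\in U(X)$. Therefore, $\sigma_s(\mathbf T)\cap\mathbb T=\varnothing$. By~(F1), the operator $\mathbf T$ satisfies~\eqref{gph} with some $\mathbf C\in H(U(X))$. Evaluating these estimates at the unit vector $I\in U(X)$, we obtain~\eqref{gph} for $T$ with $C:=\mathbf C(I)\in U(X)$.
\medskip

\textit{(ii) $\Rightarrow$ (iii) and (iv).}
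We use the Green series and the correction scheme of~\cite{DP2}. Put
\begin{equation}\label{green}
G_j:=T^jC\quad(j\ge0),\qquad G_j:=-T^j(I-C)\quad(j<0).
\end{equation}
Then $G_j\in U(X)$ and $\mu:=\sum_j\|G_j\|<\infty$. The difference $G_j-TG_{j-1}$ equals $I$ for $j=0$ and vanishes otherwise. For a uniform homeomorphism $g$ and a bounded uniformly continuous map $r\colon X\to X$, define
\begin{equation}\label{Rg}
\mathcal R_gr:=\sum_{j\in\mathbb Z}G_j\circ r\circ g^{-j-1}.
\end{equation}
The terms are uniformly continuous and the series converges uniformly. Thus, $\mathcal R_gr$ is uniformly continuous, $\|\mathcal R_gr\|_\infty\le\mu\|r\|_\infty$, and
\begin{equation}\label{cohom}
(\mathcal R_gr)\circ g-T\mathcal R_gr=\sum_{j\in\mathbb Z}(G_j-TG_{j-1})\circ r\circ g^{-j}=r.
\end{equation}
If $\|T-g\|_\infty\le\epsilon/\mu$, then $h:=I+\mathcal R_g(T-g)$ satisfies~\eqref{conj} with $F=T$. This proves~(iii).

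For (iv), let $\|f\|_\infty$ and $\Lip(f)$ be at most $\delta:=\min\{1,\epsilon\}/(2\mu)$. Starting with $K_0:=0$ and $r_0:=f$, put
\begin{equation*}
K_{m+1}:=K_m+\mathcal R_Tr_m,\qquad r_{m+1}:=f\circ(I+K_{m+1})-f\circ(I+K_m).
\end{equation*}
All these maps are uniformly continuous. By induction and~\eqref{cohom},
\begin{equation*}
\|r_m\|_\infty\le2^{-m}\delta,\qquad K_{m+1}\circ T-TK_{m+1}=r_0+\dots+r_m=f\circ(I+K_m).
\end{equation*}
Hence $K_m$ converges uniformly to a map $K$ with $\|K\|_\infty\le2\mu\delta\le\epsilon$, and $h:=I+K$ has the required properties.
\medskip

\textit{Failure of (i).}
Let $\lambda\in\sigma_u(T)\cap\mathbb T$. We construct a map $f$ as in the last part of the theorem. Since $T+tf$ is a bi-Lipschitz homeomorphism for small~$t$, this also shows that (iii) and (iv) fail.

For $m\ge1$, the operator $T^m-I$ is a product of surjective operators by~(F1), so its kernel is a proper closed subspace. By Baire's theorem, there is $p\in X$ whose iterates are pairwise distinct. For $N\ge1$, set
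\begin{equation*}
M_N:=\max_{|n|\le N}\|T^n\|,\qquad\rho_N:=8NM_N^2.
\end{equation*}
Choose successively multiples $p_N$ of~$p$ so large that the closed balls with centers $T^np_N$ and radii $4\rho_NM_N$, where $N\ge1$ and $0\le n<N$, are pairwise disjoint. Let $P$ be the radial retraction of~$X$ onto~$B_X$, which is $2$-Lipschitz. Define
\begin{align*}
\chi_{N,n}(z)&:=\min\Bigl\{1,\max\Bigl\{0,\,2-\frac{\|z-T^np_N\|}{2\rho_NM_N}\Bigr\}\Bigr\},\\
f(z)&:=\sum_{N\ge1}\sum_{n=0}^{N-1}\lambda^n\chi_{N,n}(z)\,P\Bigl(\frac{T^{-n}z-p_N}{\rho_N}\Bigr).
\end{align*}
The summands have disjoint supports, are bounded by~$1$ and are $1$-Lipschitz. Hence $\|f\|_\infty\le1$ and $\Lip(f)\le2$.

Let $t\in(0,1]$ and $g:=T+tf$. Suppose that a uniformly continuous map $h$ with $K:=\|h-I\|_\infty<\infty$ solves one of the equations~\eqref{twoeq}. Fix a positive integer $N\ge8K/t$. For $y\in B_X$, put $x:=p_N+\rho_Ny$ and, for $0\le n\le N$,
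\begin{equation*}
(z_n,w_n):=\begin{cases}
\bigl(g^n(x),\,h(g^n(x))\bigr)&\text{if }h\circ g=T\circ h,\\
\bigl(h(T^nx),\,T^nx\bigr)&\text{otherwise}.
\end{cases}
\end{equation*}
In both cases, $z_{n+1}=g(z_n)$ and $w_{n+1}=Tw_n$. Thus, the vectors $u_n:=z_n-w_n$ are uniformly continuous functions of~$y$ which satisfy
\begin{equation}\label{un}
\|u_n\|\le K,\qquad u_{n+1}-Tu_n=tf(z_n).
\end{equation}
Moreover, $\|z_n-T^nx\|\le NM_N$. In the first case, this follows from the variation of constants formula, and in the second case from $K\le N$. Consequently, for $0\le n<N$,
\begin{equation*}
\|z_n-T^np_N\|\le2\rho_NM_N,\qquad\Bigl\|\frac{T^{-n}z_n-p_N}{\rho_N}-y\Bigr\|\le\frac{NM_N^2}{\rho_N}=\frac18,
\end{equation*}
and therefore $\|\lambda^{-n}f(z_n)-y\|\le\frac14$. Define
\begin{equation*}
s(y):=\frac1{tN}\sum_{n=0}^{N-1}\lambda^{-n}u_n.
\end{equation*}
This map is bounded and uniformly continuous. Summation by parts and~\eqref{un} yield
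\begin{equation*}
(\lambda I-T)s(y)=\frac1N\sum_{n=0}^{N-1}\lambda^{-n}f(z_n)+\frac{\lambda u_0-\lambda^{1-N}u_N}{tN}.
\end{equation*}
It follows that $\|(\lambda I-T)s(y)-y\|\le\frac14+\frac{2K}{tN}\le\frac12$. By Proposition~\ref{prop1}, $\lambda\notin\sigma_u(T)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Give $X:=\ell^1\oplus\ell^2$ the sum norm. The implication (i)~$\Rightarrow$~(ii) follows from (F2) and Theorem~\ref{thm1}, while (iv)~$\Rightarrow$~(i) is part of~(F2).
\medskip

\textit{(ii) $\Rightarrow$ (iii).}
Shadowing follows from~(F1). Let $\lambda\in\mathbb T$, put $A:=\lambda I-T$, and let $R\in U(X)$ be a right inverse of~$A$. Set $M:=\|R\|$ and $\eta:=1/(2M)$. Let $Y\subset\ell^2$ be the spectral subspace of $A_{22}A_{22}^*$ corresponding to $[0,\eta^2]$. The range of $A_{22}A_{22}^*$, and hence that of~$A_{22}$, contains~$Y^\perp$. It therefore suffices to show that $\dim Y<\infty$.

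For a unit vector $y\in Y$, write $R(0,y)=(v(y),w(y))$. Then $y=A_{21}v(y)+A_{22}w(y)$ and $\|A_{22}^*y\|\le\eta$, so that
\begin{equation*}
\operatorname{Re}\langle A_{21}v(y),y\rangle\ge1-M\eta=\tfrac12.
\end{equation*}
Suppose that $Y$ contains orthonormal vectors $e_1,\dots,e_n$, and let $y(\xi)$ be as in Proposition~\ref{prop2}. Since $\|y(\xi)-y(\xi^i)\|=2/\sqrt n$, that proposition, applied to $\xi\mapsto v(y(\xi))$, gives
\begin{equation*}
\tfrac12\le\|A_{21}\|\sqrt{M\,\omega_R(2/\sqrt n)},
\end{equation*}
where $\omega_R$ is the modulus of continuity of $R$ on~$B_X$. This is impossible for large~$n$.
\medskip

\textit{(iii) $\Rightarrow$ (iv).}
Let $A:=\lambda I-T$ with $\lambda\in\mathbb T$. By~(F1), $A$ is surjective. Choosing bounded preimages of the unit vector basis of~$\ell^1$, we obtain a bounded linear map $R_1\colon\ell^1\to X$ with $AR_1u=(u,0)$. The range of $A_{22}$ has finite codimension and is therefore closed. Hence $A_{22}B=I-\Pi$ for some $B,\Pi\in L(\ell^2)$, where $\Pi$ has finite rank. On the range of~$\Pi$, choose a linear map $R_0$ with $AR_0y=(0,y)$. Then
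\begin{equation*}
(u,y)\longmapsto(0,By)+R_1(u-A_{12}By)+R_0\Pi y
\end{equation*}
is a bounded linear right inverse of~$A$. By~(F2), $T$ is pseudo-hyperbolic.
\medskip

\textit{The open set.}
Let $W:=\ell^1\oplus\ell^2$, let $q\colon\ell^1\to W$ be a quotient map, and let $J\in L(\ell^2)$ be an isometry whose range has infinite codimension. Proposition~\ref{prop3} applies to $A(u,v):=5q(u)+(0,Jv)$, so $T:=T_A$ has the shadowing property. Identify $W\oplus W$ with $\ell^1\oplus\ell^2$ by grouping the two copies of $\ell^1$ and the two copies of~$\ell^2$. Then
\begin{equation*}
(I-T_{22})(x,y)=(x-y,\,x-y-Jy),\qquad x,y\in\ell^2.
\end{equation*}
This operator is injective and has closed range of infinite codimension. By the stability of the index of semi-Fredholm operators~\cite{Mul}, the range of every nearby operator has infinite codimension. Thus, (iii) fails in a neighborhood of~$T$. Since surjectivity is an open condition and $\mathbb T$ is compact, (F1) shows that all operators near $T$ have the shadowing property.
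\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We distinguish the maps by the uniform structure of their fixed point sets. The underlying jump in the isomorphism type of a kernel is a familiar device in the study of the gap between subspaces; see~\cite{KO}. We shall use the fact that $B_{c_0}$ has no uniform embedding into~$\ell^1$. This is a special case of Raynaud's theorem~\cite{R} that $B_{c_0}$ does not embed uniformly into a stable Banach space; see also~\cite[Chapter~9]{BL}.

Let $W:=\ell^1\oplus c_0$ with the sum norm, let $q\colon\ell^1\to W$ be a quotient map, and put $A(u,v):=5q(u)$. By Proposition~\ref{prop3}, the operator $T:=T_A$ on $W\oplus W\cong\ell^1\oplus c_0$ has the shadowing property. Its fixed point set is the linear space
\begin{equation*}
\{(y,y):y\in\ker q\oplus c_0\}.
\end{equation*}
Every nonempty relatively open subset of this space contains a copy of a ball of~$c_0$, and so does not embed uniformly into~$\ell^1$.

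Let $\pi\colon c_0\to c_0$ be a map with $\pi(0)=0$ whose restriction to $B_{c_0}$ is a uniform embedding. Put $p(u,v):=(0,\pi(v))$ and
\begin{equation*}
F_\pi(x,y):=(y,\,2y-x+Ay-p(y)).
\end{equation*}
This map is invertible, with inverse $(x,y)\mapsto(2x+Ax-p(x)-y,x)$. Its fixed points are the pairs $(y,y)$ for which $y=(u,v)$ satisfies $5q(u)=(0,\pi(v))$. For any two of them,
\begin{equation*}
\|\pi(v)-\pi(v')\|\le5\|u-u'\|.
\end{equation*}
Thus, on the set of fixed points with $\|v\|\le1$, the component $v$ is a uniformly continuous function of~$u$. The projection onto the component $u$ therefore embeds this set uniformly into~$\ell^1$.

A local uniform conjugacy from $F_\pi$ to $T$ would map the fixed points of $F_\pi$ in a small open ball about~$0$ onto a nonempty relatively open set of fixed points of~$T$. The first set embeds uniformly into $\ell^1$ and the second does not. Hence $F_\pi$ is not locally uniformly conjugate to~$T$.

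To prove~(i), take
\begin{equation*}
\pi(v):=(v_1^2,v_1^3,v_2^2,v_2^3,\dots).
\end{equation*}
The map $z\mapsto(z^2,z^3)$ is continuous and injective on the closed unit disc, and hence is a uniform embedding. The same is then true of $\pi$ on~$B_{c_0}$. The map $F:=F_\pi$ and its inverse are polynomials of degree three, and $DF(0)=T$. For~(ii), take $\pi(v):=\epsilon v$ and let $\epsilon\to0^+$.

For~(iii), let $F$ be the polynomial from~(i), let $P_r$ be the radial retraction onto the ball of radius~$r$, and put $f:=(F-T)\circ P_r$. Then $\|f\|_\infty$ and $\Lip(f)$ tend to zero with~$r$. Since $T+f=F$ near~$0$, a uniform conjugacy between $T+f$ and $T$ would contradict~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
All spaces in this proof are real. The example is a one-dimensional Morse--Smale map driven by a weighted shift. Both of these ingredients appear, uncoupled, in~\cite{T1}.
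\medskip

\textit{Construction.}
Let $Z:=\ell^1(\mathbb Z,\ell^1)$, and let $\iota_j\colon\ell^1\to Z$ be the inclusion of the $j$th coordinate. Define $B\in GL(Z)$ by
\begin{equation*}
B\iota_j=2\iota_{j+1}\quad(j<0),\qquad B\iota_j=\tfrac12\iota_{j+1}\quad(j\ge0).
\end{equation*}
Let $Q\colon\ell^1\to\ell^2$ be a quotient map, and put
\begin{equation*}
\varphi(s):=s-\frac{\sin2\pi s}{4\pi}\quad(s\in\mathbb R),\qquad\kappa(y):=\sqrt{1+\|y\|^2}-1\quad(y\in\ell^2).
\end{equation*}
The space $X:=Z\oplus_1\mathbb R$ is isometric to~$\ell^1$. Set $b:=(0,1)$ and
\begin{equation*}
F(z,s):=\bigl(Bz,\ \varphi(s)+\kappa(Qz_0)\bigr).
\end{equation*}
We have $\frac12\le\varphi'\le\frac32$, and $\kappa$ is a nonnegative convex real-analytic function with bounded first and second derivatives. Hence $F$ is real-analytic and belongs to $\mathcal D(X)$.
\medskip

\textit{Generalized hyperbolicity.}
Call a point $(z,s)$ \emph{active} if $\kappa(Qz_0)\ge\frac1{40}$. At such a point, the functional $\psi:=D\kappa(Qz_0)\circ Q$ has norm $\|Qz_0\|/\sqrt{1+\|Qz_0\|^2}>\frac15$. For each active point, fix $a\in\ell^1$ with $\psi(a)=1$ and $\|a\|\le5$.

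Consider an orbit $x_n=(z^{(n)},s_n)$, $n\in\mathbb Z$. We call $n$ active if $x_n$ is active, and use the index $n$ for the objects attached to~$x_n$. Put $d_n:=\operatorname{dist}(s_n,\mathbb Z)$ and $\alpha_n:=\varphi'(s_n)=1-\frac12\cos2\pi d_n$. Then
\begin{equation*}
A_n(\zeta,\tau):=DF(x_n)(\zeta,\tau)=\bigl(B\zeta,\ \alpha_n\tau+\psi_n(\zeta_0)\bigr).
\end{equation*}
Call $n$ \emph{stable} if $d_n\le\frac14$, and \emph{unstable} otherwise. If $n$ is not active, then $d_{n+1}\le\varphi(d_n)+\frac1{40}$. Since $\varphi$ is increasing and $\varphi(d)\le d-\frac1{20}$ on $[\frac18,\frac38]$, we obtain
\begin{equation}\label{descent}
d_{n+1}\le\max\{d_n,\tfrac18\}-\tfrac1{40}\qquad\text{if $n$ is not active and $d_n\le\tfrac38$}.
\end{equation}
In particular, a stable index which is not active is followed by a stable one.

Let $J$ be a finite interval of integers in which no index, except possibly the last, is active. By~\eqref{descent}, at most eleven indices $j\in J$ satisfy $\frac18\le d_j\le\frac38$. Put $\theta:=\frac34$ and $K:=\theta^{-11}$. For stable~$j$, we have $\alpha_j\le1$, and even $\alpha_j\le\theta$ if $d_j<\frac18$. For unstable~$j$, we have $\alpha_j\ge1$, and even $\alpha_j\ge\theta^{-1}$ if $d_j>\frac38$. Therefore,
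\begin{equation}\label{products}
\begin{aligned}
\prod_{j\in J}\alpha_j&\le K\theta^{|J|}&&\text{if all $j\in J$ are stable},\\
\prod_{j\in J}\alpha_j^{-1}&\le K\theta^{|J|}&&\text{if all $j\in J$ are unstable}.
\end{aligned}
\end{equation}

We now define a vector $w_n\in X$. If $n$ is stable, let $m$ be the first active index with $m\ge n$. Then $n,\dots,m$ are stable, and we set
\begin{equation*}
w_n:=\bigl(-\alpha_n\cdots\alpha_m\,B^{n-m}\iota_0a_m,\ 1\bigr).
\end{equation*}
If $n$ is unstable, let $m$ be the last active index with $m<n$. Then $m+1,\dots,n$ are unstable, and we set
\begin{equation*}
w_n:=\bigl((\alpha_{m+1}\cdots\alpha_{n-1})^{-1}B^{n-m}\iota_0a_m,\ 1\bigr).
\end{equation*}
If the required active index does not exist, set $w_n:=(0,1)$, and let $m:=+\infty$ in the stable case and $m:=-\infty$ in the unstable case. Since $\|B^k\iota_0\|=2^{-|k|}$, we always have $\|w_n\|\le6$. Direct substitution gives, for stable~$n$,
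\begin{equation}\label{wstable}
A_nw_n=\begin{cases}\alpha_nw_{n+1},&n<m,\\(-\alpha_mB\iota_0a_m,0),&n=m,\end{cases}
\end{equation}
and, for unstable~$n$,
\begin{equation}\label{wunstable}
A_{n-1}^{-1}w_n=\begin{cases}\alpha_{n-1}^{-1}w_{n-1},&n>m+1,\\(\iota_0a_m,0),&n=m+1.\end{cases}
\end{equation}

Let $Z^+$ and $Z^-$ consist of the vectors $(\zeta,0)$ with $\zeta$ supported on $j\ge1$ and on $j\le0$, respectively. The operator $A_n$ maps $Z^+$ into itself with norm~$\frac12$, and $A_n^{-1}$ maps $Z^-$ into itself with norm~$\frac12$. Define
\begin{equation*}
(E^s_{x_n},E^u_{x_n}):=\begin{cases}(Z^+\oplus\mathbb Rw_n,\ Z^-)&\text{if $n$ is stable},\\(Z^+,\ Z^-\oplus\mathbb Rw_n)&\text{if $n$ is unstable}.\end{cases}
\end{equation*}
These spaces depend only on the point~$x_n$. The three projections of the decomposition $X=Z^+\oplus Z^-\oplus\mathbb Rw_n$ are uniformly bounded, because $w_n$ has last coordinate~$1$ and norm at most~$6$. The inclusions in Definition~\ref{ghdef} follow from~\eqref{wstable} and~\eqref{wunstable}.

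For stable~$n$, the forward images of $w_n$ are $\alpha_n\cdots\alpha_{j-1}w_j$ as long as $j\le m$. The next image lies in~$Z^+$, after which the norm is halved at each step. By~\eqref{products}, $\|DF^k(x_n)w_n\|\le6K\theta^{k-1}$ for all $k\ge1$. In the same way, \eqref{wunstable} gives $\|DF^{-k}(x_n)w_n\|\le6K\theta^{k-1}$ for unstable~$n$. Thus, $F$ is generalized hyperbolic.
\medskip

\textit{Nonexistence of the semiconjugacy.}
Suppose that $h$ is uniformly continuous and satisfies~\eqref{nosemi}. Since $4\pi|t|<\sin(\pi/4)$, there is $p\in(-\frac18,\frac18)$ with $\sin2\pi p=4\pi t$. Both $p$ and $r:=\frac12-p$ are fixed points of $\varphi+t$. Choose $\rho>0$ with $\sqrt{1+\rho^2}-1=r-p$.

Let $u\in\ell^1$ satisfy $\|Qu\|=\rho$. Along the $F_t$-orbit of $(\iota_0u,p)$, the scalar coordinate equals $p$ at all times $n\le0$ and equals $r$ at all times $n\ge1$. The image of this orbit under $h$ is an $F_{t'}$-orbit. Since $\kappa\ge0$, its scalar coordinates $s_n$ satisfy
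\begin{equation}\label{super}
s_{n+1}\ge\varphi(s_n)+t',\qquad n\in\mathbb Z.
\end{equation}
Put $s_-:=\inf_{n\le0}s_n$ and $s_+:=\sup_{n\ge1}s_n$. By~\eqref{nosemi}, $s_-\in[-\frac14,\frac14]$ and $s_+\in[\frac14,\frac34]$. As $\varphi$ is continuous and increasing, \eqref{super} yields $s_\pm\ge\varphi(s_\pm)+t'$, that is,
\begin{equation*}
\sin2\pi s_\pm\ge4\pi t'>4\pi t.
\end{equation*}
The function $\sin2\pi s$ increases on $[-\frac14,\frac14]$ and decreases on $[\frac14,\frac34]$. Hence $s_0\ge s_->p$ and $s_1\le s_+<r$.

Write the zeroth coordinate of the $Z$-component of $h(\iota_0u,p)$ as $u+v(u)$. The map $v$ is uniformly continuous and bounded by~$\frac18$, and
\begin{equation*}
\kappa\bigl(Qu+Qv(u)\bigr)=s_1-\varphi(s_0)-t'\le r-\varphi(p)-t'=\kappa(Qu)-(t'-t).
\end{equation*}
By the convexity of~$\kappa$, it follows that $D\kappa(Qu)Qv(u)\le-(t'-t)$. Therefore,
\begin{equation}\label{inward}
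\langle Qv(u),Qu/\rho\rangle\le-(t'-t)\qquad\text{whenever }\|Qu\|=\rho.
\end{equation}

Finally, let $(e_i)$ be an orthonormal basis of~$\ell^2$, and choose $u_i\in\ell^1$ with $Qu_i=e_i$ and $\|u_i\|\le2$. For $\xi\in\{-1,1\}^n$, put $u(\xi):=\rho n^{-1/2}\sum_{i=1}^n\xi_iu_i$. Then $Qu(\xi)=\rho y(\xi)$ and $\|u(\xi)-u(\xi^i)\|\le4\rho/\sqrt n$. If $\omega_v$ is the modulus of continuity of~$v$, then \eqref{inward} and Proposition~\ref{prop2} give
\begin{equation*}
t'-t\le\sqrt{\omega_v(4\rho/\sqrt n)/8}.
\end{equation*}
Letting $n\to\infty$, we reach a contradiction. The last assertion of the theorem follows by taking $t'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
By Pisier's renorming theorem~\cite{Pis}, we may assume that there are $q\ge2$ and $c>0$ such that
\begin{equation}\label{uc}
\Bigl\|\frac{a+b}2\Bigr\|^q+c\|a-b\|^q\le\frac{\|a\|^q+\|b\|^q}2,\qquad a,b\in X.
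\end{equation}
In the complex case, averaging the $q$th power of the norm over multiplication by unimodular scalars makes it a complex norm and preserves~\eqref{uc}. Both parts of the proof use the classical observation that minimizers of uniformly convex functionals depend uniformly continuously on the data; compare~\cite[Chapter~2]{BL}.
\medskip

\textit{(i).}
By~(F1), there is $\beta>0$ such that the map $(a,b)\mapsto a+b$ is a bounded surjection onto~$X$ from the Banach space $E$ of pairs $(a,b)\in X\times X$ for which
\begin{equation*}
\|(a,b)\|_E^q:=\sum_{n\ge0}e^{q\beta n}\bigl(\|T^na\|^q+\|T^{-n}b\|^q\bigr)<\infty.
\end{equation*}
The norm of $E$ also satisfies~\eqref{uc}. Hence each $y\in X$ has a unique preimage $s(y)=(C(y),y-C(y))$ of minimal norm. By uniqueness, $s$ is homogeneous. The quotient norm $|y|:=\|s(y)\|_E$ is equivalent to the norm of~$X$, and \eqref{uc} gives
\begin{equation*}
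c\|s(y)-s(y')\|_E^q\le\frac{|y|^q+|y'|^q}2-\Bigl|\frac{y+y'}2\Bigr|^q.
\end{equation*}
On $B_X$, the right-hand side is at most a constant multiple of $\|y-y'\|$. Thus, the maps~\eqref{green} associated with $C$ satisfy, for some $D>0$,
\begin{equation}\label{holder}
\|G_j(y)-G_j(y')\|\le De^{-\beta|j|}\|y-y'\|^{1/q},\qquad y,y'\in B_X,\quad j\in\mathbb Z.
\end{equation}
In particular, condition~(ii) of Theorem~\ref{thm1} holds.

Now let $g$ be a bi-Lipschitz homeomorphism such that $r:=T-g$ is bounded, and let $L>1$ bound the Lipschitz constants of $r$, $g$ and~$g^{-1}$. Choose $\alpha\in(0,1/q]$ with $\alpha\log L<\beta$. By~\eqref{holder} and homogeneity, the $\alpha$-H\"older constant of the $j$th term of~\eqref{Rg} is at most a constant multiple of $e^{-\beta|j|}L^{\alpha|j|}$. These numbers are summable, so $h-I=\mathcal R_gr$ is $\alpha$-H\"older continuous.
\medskip

\textit{(ii).}
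For each $j\in\mathbb Z$, the map $F^j$ is Lipschitz, and $DF^j$ is bounded and uniformly continuous. With $D$ and $\theta$ as in Definition~\ref{ghdef}, fix $N\ge1$ such that $2D^2\theta^N\le\frac1{16}$. For $x,y\in X$, consider the functional
\begin{equation*}
\Phi_{x,y}(a):=\|DF^N(x)a\|^q+\|DF^{-N}(x)(y-a)\|^q.
\end{equation*}
By~\eqref{uc}, there is $c'>0$, independent of $x$ and~$y$, such that
\begin{equation*}
\Phi_{x,y}\Bigl(\frac{a+b}2\Bigr)+c'\|a-b\|^q\le\frac{\Phi_{x,y}(a)+\Phi_{x,y}(b)}2.
\end{equation*}
Hence $\Phi_{x,y}$ has a unique minimizer $C(x,y)$, and
\begin{equation}\label{growth}
2c'\|a-C(x,y)\|^q\le\Phi_{x,y}(a)-\min\Phi_{x,y},\qquad a\in X.
\end{equation}
Comparison with the component of $y$ in $E^s_x$ shows that
\begin{equation}\label{ends}
\|DF^N(x)C(x,y)\|\le\tfrac1{16}\|y\|,\qquad\|DF^{-N}(x)(y-C(x,y))\|\le\tfrac1{16}\|y\|.
\end{equation}
In particular, $\|C(x,y)\|$ is at most a constant multiple of~$\|y\|$. Let $y$ and $y'$ range over a bounded set, and take $a=C(x',y')$ in~\eqref{growth}. The right-hand side is then at most twice the supremum of $|\Phi_{x,y}-\Phi_{x',y'}|$ on a fixed ball. Therefore, $C$ is uniformly continuous in $(x,y)$ for $x\in X$ and bounded~$y$.

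Put
\begin{equation*}
G_j(x,y):=\begin{cases}
DF^j(x)C(x,y),&0\le j<N,\\
-DF^j(x)(y-C(x,y)),&-N\le j<0,\\
0&\text{otherwise},
\end{cases}
\end{equation*}
and choose $\mu\ge1$ with $\sum_j\sup_x\|G_j(x,y)\|\le\mu\|y\|$ and $\sum_j\sup_{x,\,y\ne0}\|G_j(x,y)\|/\|y\|\le\mu$. The difference
\begin{equation}\label{defect}
G_{j+1}(x,y)-DF(F^j(x))G_j(x,y)
\end{equation}
equals $y$ for $j=-1$. By~\eqref{ends}, it has norm at most $\frac1{16}\|y\|$ for $j=N-1$ and $j=-N-1$. It vanishes for all other~$j$.

It suffices to consider $\epsilon>0$ so small that $\|DF(x)-DF(x')\|\le1/(8\mu)$ whenever $\|x-x'\|\le\epsilon$. Since $F$ is bi-Lipschitz, there is $\delta\in(0,\epsilon/(2\mu)]$ such that every homeomorphism $g$ with $\|F-g\|_\infty\le\delta$ satisfies $\|F^j\circ g^{-j}-I\|_\infty\le\epsilon$ for $|j|\le N$. Let $g$ be such a uniform homeomorphism. For bounded uniformly continuous~$r$, the finite sum
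\begin{equation*}
(\mathcal Rr)(x):=\sum_jG_j\bigl(g^{-j}(x),r(g^{-j-1}(x))\bigr)
\end{equation*}
is uniformly continuous and bounded by $\mu\|r\|_\infty$. With $z_j:=g^{-j}(x)$ and $y_j:=r(g^{-j-1}(x))$, we have
\begin{equation*}
(\mathcal Rr)(g(x))-DF(x)(\mathcal Rr)(x)=\sum_j\bigl(G_{j+1}(z_j,y_j)-DF(x)G_j(z_j,y_j)\bigr).
\end{equation*}
Replacing $DF(x)$ by $DF(F^j(z_j))$ in the $j$th term changes this sum by at most $\frac18\|r\|_\infty$. The description of~\eqref{defect} now gives
\begin{equation}\label{approx}
\|(\mathcal Rr)(g(x))-DF(x)(\mathcal Rr)(x)-r(x)\|\le\tfrac14\|r\|_\infty.
\end{equation}

Set $K_0:=0$ and
\begin{equation*}
r_m:=F\circ(I+K_m)-(I+K_m)\circ g,\qquad K_{m+1}:=K_m+\mathcal Rr_m.
\end{equation*}
We claim that $\|r_m\|_\infty\le2^{-m}\delta$. This is true for $m=0$. If it holds up to~$m$, then $K_m$ and $K_{m+1}$ are bounded by $2\mu\delta\le\epsilon$, and hence
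\begin{equation*}
\|F(x+K_{m+1}(x))-F(x+K_m(x))-DF(x)(\mathcal Rr_m)(x)\|\le\tfrac18\|r_m\|_\infty.
\end{equation*}
Together with~\eqref{approx}, this yields $\|r_{m+1}\|_\infty\le\frac38\|r_m\|_\infty$, which proves the claim. Consequently, the uniformly continuous maps $I+K_m$ converge uniformly to a map $h$ satisfying~\eqref{conj}.
\medskip

\textit{The reflexive example.}
For each~$n$, let $Q_n\colon\ell^1_{m_n}\to\ell^2_n$ be the linear map which sends the unit vector basis onto a finite $\frac12$-net of the unit sphere. Then $\|Q_n\|\le1$, and each $y$ has a preimage of norm at most $2\|y\|$. The direct sum of these maps is a bounded surjection
\begin{equation*}
Q\colon E:=\Bigl(\bigoplus_n\ell^1_{m_n}\Bigr)_{\ell^2}\longrightarrow Y:=\Bigl(\bigoplus_n\ell^2_n\Bigr)_{\ell^2}.
\end{equation*}
The space $W:=\ell^2(E\oplus Y)$ is separable and reflexive, and it is isomorphic to both $E\oplus W$ and $Y\oplus W$. Through these isomorphisms, $Q\oplus I_W$ becomes a surjective operator on~$W$. Let $A$ be a multiple of it so large that Proposition~\ref{prop3} applies.

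The equation $(I-T_A)(x,y)=(0,-w)$ implies $Ay=w$. Hence, if $1\notin\sigma_u(T_A)$, then $A$ has a right inverse in $U(W)$. It follows that the maps $Q_n$ have right inverses on the unit spheres with a common bound $M$ and a common modulus of continuity~$\omega$. Proposition~\ref{prop2} then gives $1\le\sqrt{M\omega(2/\sqrt n)}$ for all~$n$, which is absurd. Thus, $T_A$ has the shadowing property, but $1\in\sigma_u(T_A)$.
\end{proof}

\end{document}
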